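\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sspan}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\title{Zhu's algebra and $C_2$--algebra of $SF(d)^+$\\ via correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of D.~Adamovi\'c and A.~\v Ceperi\'c
  which describes Zhu's algebra of the symplectic fermion VOA $SF(d)^+$ and
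  states that it has the same dimension as the $C_2$--algebra. The proof is
  the same for all $d\geq 1$ and does not assume the case $d=1$. Calculations
  with relations in the $C_2$--algebra are replaced by one observation: the
  correlation functions of a functional on this algebra stay bounded when two
  points go to infinity together.
\end{abstract}
\tableofcontents

\section{Introduction}

The theory of symplectic fermions goes back to H.~G.~Kausch and M.~Gaberdiel
\cite{GK}, \cite{Ka}. The vertex operator algebra $SF(d)^+$ is the even part
of the superalgebra generated by $d$ pairs of such fermions. T.~Abe
\cite{Abe} showed that it is $C_2$-cofinite and irrational, classified its
irreducible modules, and studied its Zhu's algebra and $C_2$--algebra for
$d=1$.

For every VOA $V$, Zhu's algebra $A(V)$ and the $C_2$--algebra
$\mathcal P(V)$ satisfy
\begin{equation}\label{leq}
  \dim A(V)\leq \dim\mathcal P(V).
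\end{equation}
M.~Gaberdiel and T.~Gannon \cite{GG} asked when equality holds. It holds for
the triplet algebras (D.~Adamovi\'c and A.~Milas \cite{AM}) and for
classically free vertex algebras (B.~Song and X.~Zeng \cite{SZ}). For
$SF(d)^+$ the question was settled by D.~Adamovi\'c and A.~\v Ceperi\'c. Let
$\h$ be the standard $2d$-dimensional representation of $\mathfrak{sp}(2d)$,
and put
\begin{align*}
  \mathcal A_d&:=M_{2d}(\C)\oplus M_{2d}(\C)\oplus\Lambda^{\rm even}(\h)\oplus\C,\\
  n_d&:=\dim\mathcal A_d=2^{2d-1}+8d^2+1.
\end{align*}

\begin{thm}[\cite{AC}]\label{main}
  For every $d\geq1$ the algebras $A(SF(d)^+)$ and $\mathcal A_d$ are
  isomorphic, and
  $$\dim A(SF(d)^+)=\dim\mathcal P(SF(d)^+)=n_d.$$
\end{thm}

Our purpose is to prove this theorem in a simpler way. We keep the two steps
of \cite{AC}:
\begin{enumerate}
\item Fock modules give an epimorphism $A(SF(d)^+)\to\mathcal A_d$
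  (Proposition \ref{epi}).
\item The space $\mathcal P(SF(d)^+)$ is spanned by $n_d$ vectors
  (Theorem \ref{span}).
\end{enumerate}
By \eqref{leq} they give
$n_d\leq\dim A(SF(d)^+)\leq\dim\mathcal P(SF(d)^+)\leq n_d$. Hence all these
numbers are equal and the epimorphism is bijective, which is
Theorem~\ref{main}.

The difficulty lies in the second step. In \cite{AC} it rests on Abe's
relations in rank one, on two further cubic relations in rank two, on several
inductive reductions, and on a case analysis of the monomials of length four.
We need none of these. We take a functional $\varphi$ on
$\mathcal P(SF(d)^+)$ and note that the rational function
$\varphi(a^1(z_1)\cdots a^n(z_n)\one)$ is bounded along the directions
$\epsilon_i+\epsilon_j$, where $\epsilon_1,\dots,\epsilon_n$ is the standard
basis of $\C^n$ (Lemma \ref{key}). This is used twice.
\begin{itemize}
\item At the points $(s,-s,t,-t)$, the four-point function of a functional of
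  weight $N$ gives a binary form of degree $N$ divisible by
  $(s^2-t^2)^{N-4}$. This gives all the required relations in length two, and
  it explains why they take a special form at $N=8$.
\item For $n\geq4$ the vectors $\epsilon_i+\epsilon_j$ span $\C^n$, so a
  polynomial bounded along them is constant. This deals with all longer
  monomials at once.
\end{itemize}
From \cite{Abe} we use only the construction of $SF(d)^+$ and of its Fock
modules. The $C_2$-cofiniteness and the number of irreducible modules are
obtained as consequences.

The spanning set and the first step are due to \cite{AC}, and the modules and
the filtration by length to \cite{Abe}. The description of functionals on
$A(V)$ and $\mathcal P(V)$ by correlation functions with restricted poles was
developed, following \cite{Zhu}, by M.~Gaberdiel, P.~Goddard and A.~Neitzke
\cite{GGo}, \cite{N}, \cite[Section~3]{GN}. Lemma~\ref{key} is an elementary
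instance of that principle. Bounding a graded space by realizing its dual in
polynomials is a method of B.~Feigin and A.~Stoyanovsky \cite{FS}. Our
contribution consists of the two applications of Lemma~\ref{key} above.

\section{Main definitions}

Let $V=\bigoplus_{n\geq0}V_n$ be a VOA with conformal vector $\omega$, and
write $Y(u,z)=\sum_k u_kz^{-k-1}$. The $C_2$--algebra is
$$\mathcal P(V)=V/C_2(V),\qquad C_2(V)=\sspan\{u_{-2}v: u,v\in V\}.$$
The identities $L(-1)u=u_{-2}\one$ and $(L(-1)u)_k=-ku_{k-1}$ show that
\begin{equation}\label{c2}
  L(-1)V\subseteq C_2(V),\qquad u_kv\in C_2(V)\quad(u,v\in V,\ k\leq-2).
\end{equation}

Zhu's algebra is $A(V)=V/O(V)$, where $O(V)$ is spanned by the vectors
$$u\circ v=\sum_{k\geq0}\binom mk u_{k-2}v\qquad(u\in V_m,\ v\in V).$$
Its product is induced by $u*v=\sum_{k\geq0}\binom mk u_{k-1}v$, and $[u]$
denotes the class of $u$. For homogeneous $u$ and $v$, the vector $u\circ v$
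equals $u_{-2}v$ plus terms of lower weight. By induction on the weight,
homogeneous vectors which span $V$ modulo $C_2(V)$ also span it modulo $O(V)$.
This proves \eqref{leq}.

\begin{prop}[\cite{Zhu}, \cite{DLM}]\label{zhu}
  Let $M=\bigoplus_{n\geq0}M(n)$ be an admissible $V$-module. Then
  $u\mapsto o(u):=u_{m-1}$, for $u\in V_m$, induces a representation of $A(V)$
  on the top component $M(0)$.
\end{prop}

\section{Symplectic fermions and their modules}

\subsection{Definitions}

Let $\langle\cdot,\cdot\rangle$ be the symplectic form on $\h$. Fix a basis
$e^1,\dots,e^d,f^1,\dots,f^d$ with
$\langle e^i,e^j\rangle=\langle f^i,f^j\rangle=0$ and
$\langle e^i,f^j\rangle=-\delta_{ij}$. The superalgebra
$SF(d)=\Lambda(\h\otimes t^{-1}\C[t^{-1}])$ is the Fock space of the relations
\begin{equation}\label{car}
  a_mb_k+b_ka_m=m\langle a,b\rangle\delta_{m+k,0}\qquad(a,b\in\h,\ m,k\in\Z),
\end{equation}
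with $a_m\one=0$ for $m\geq0$. We identify $a\in\h$ with $a_{-1}\one$. We call
$a^1_{-m_1}\cdots a^n_{-m_n}\one$, where $a^i\in\h$ and $m_i\geq1$, a
\emph{monomial of length $n$}. Its weight is $\sum m_i$, and its vertex
operator is
\begin{equation}\label{Y}
  Y(a^1_{-m_1}\cdots a^n_{-m_n}\one,z)
  =\no{\partial^{(m_1-1)}a^1(z)\cdots\partial^{(m_n-1)}a^n(z)},
\end{equation}
where $a(z)=\sum_m a_mz^{-m-1}$ and $\partial^{(k)}=\partial_z^k/k!$. The
conformal vector is $\omega=\sum_i e^i_{-1}f^i$. The monomials of even and of
odd length span $SF(d)^+$ and $SF(d)^-$, respectively. From now on
$$V:=SF(d)^+.$$

\subsection{Fock modules}

Besides $SF(d)^-$, which has top component $\h$ of weight $1$, we need the
following modules constructed in \cite[Sections 4 and 5]{Abe}.

\begin{itemize}
\item Letting the modes $a_0$ act as creation operators too, one obtains the
  $SF(d)$-module $\widehat{SF(d)}=\Lambda(\h\otimes\C[t^{-1}])$, with vertex
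  operators \eqref{Y}. Its even part $\widehat{SF(d)}^+$ is an admissible
  $V$-module with top component $\Lambda^{\rm even}(\h)$.
\item Taking $m,k\in\frac12+\Z$ in \eqref{car}, one obtains the
  parity-twisted $SF(d)$-module
  $SF(d)_\theta=\Lambda(\h\otimes t^{-1/2}\C[t^{-1}])$, with vacuum
  $\one_\theta$. On it, formula \eqref{Y} for $Y(a_{-m}b,z)$ holds up to an
  added scalar multiple of $z^{-m-1}$. The even and odd parts
  $SF(d)_\theta^\pm$ are $V$-modules. Their top components are
  $\C\one_\theta$, of weight $-d/8$, and $\h_{-1/2}\one_\theta$, of weight
  $1/2-d/8$.
\end{itemize}

\subsection{The epimorphism onto $\mathcal A_d$}

\begin{prop}\label{epi}
  There is an algebra epimorphism $A(V)\to\mathcal A_d$.
\end{prop}
\begin{proof}
  We first find the image of $A(V)$ in each of the four representations given
  by Proposition \ref{zhu}. For $SF(d)^+_\theta$ it is $\C$.

  On the top component of $\widehat{SF(d)}^+$, every normally ordered term
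  containing a positive mode vanishes. Thus \eqref{Y} gives
  $o(a^1_{-m_1}\cdots a^n_{-m_n}\one)=\pm a^1_0\cdots a^n_0$, and the image is
  $\Lambda^{\rm even}(\h)$, acting on itself by multiplication.

  The top components of $SF(d)^-$ and $SF(d)_\theta^-$ are copies of $\h$
  created by the modes $c_{-r}$, $c\in\h$, where $r=1$ and $r=1/2$,
  respectively. On them we have, up to added scalars,
  $$o(a_{-1}b)=a_{-r}b_r-b_{-r}a_r,\qquad
    o(a_{-2}b)=(r-1)a_{-r}b_r+(r+1)b_{-r}a_r.$$
  Hence the image contains $a_{-r}b_r$, which is the operator
  $c\mapsto r\langle b,c\rangle a$. These operators span
  $\End(\h)\simeq M_{2d}(\C)$.

  Each of the four images has a unique maximal two-sided ideal, so each kernel
  lies in exactly one maximal ideal of $A(V)$. The corresponding simple
  quotients, together with the scalars to which $[\omega]$ is mapped, are
  $$(\C,\,-d/8),\qquad(\C,\,0),\qquad(M_{2d}(\C),\,1),\qquad
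    (M_{2d}(\C),\,1/2-d/8).$$
  These pairs are distinct for every $d\geq1$. So the kernels are pairwise
  coprime, and the Chinese remainder theorem gives the epimorphism.
\end{proof}

\begin{rem}
  In the arXiv version of \cite{AC} the kernels are separated by the
  eigenvalues of $[\omega]$ alone. Two of these coincide when $d=4$, which is
  why we also compare the sizes of the simple quotients.
\end{rem}

\section{A spanning set for the $C_2$--algebra}

Write $x^1,\dots,x^{2d}$ for the basis $e^1,\dots,e^d,f^1,\dots,f^d$. As in
\cite{AC}, let $B_d$ consist of the vectors
\begin{align*}
  &x^{i_1}_{-1}\cdots x^{i_n}_{-1}\one, && n\geq0\text{ even},\ i_1<\dots<i_n,\\
  &x^i_{-2}x^j,\quad x^i_{-4}x^j, && i\leq j,\\
  &x^i_{-3}x^j,\quad x^i_{-5}x^j, && i<j,\\
  &e^1_{-7}f^1.
\end{align*}
Their number is $2^{2d-1}+2d(2d+1)+2d(2d-1)+1=n_d$.

\begin{thm}\label{span}
  $V=\sspan B_d+C_2(V)$.
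\end{thm}

We argue by duality. Throughout this section, $\varphi\colon V\to\C$ is a
linear functional which vanishes on $C_2(V)$ and on all weight spaces except
$V_N$.

\subsection{Correlation functions}

Let $a_+(z)=\sum_{m\geq1}a_{-m}z^{m-1}$ be the creation part of $a(z)$. Fix an
even $n\geq2$ and $a^1,\dots,a^n\in\h$, and put
$$G(z_1,\dots,z_n)=\varphi\bigl(a^1_+(z_1)\cdots a^n_+(z_n)\one\bigr).$$
This is a homogeneous polynomial of degree $N-n$ (zero if $n>N$). Its
coefficients are the numbers $\varphi(a^1_{-m_1}\cdots a^n_{-m_n}\one)$.

By \eqref{car}, the contraction of $a(z)$ with $b(w)$ is
$\langle a,b\rangle(z-w)^{-2}$. Wick's theorem \cite[Section 3.3]{Kac}
therefore shows that $\varphi(a^1(z_1)\cdots a^n(z_n)\one)$ is the expansion in
$|z_1|>\dots>|z_n|$ of the rational function
\begin{equation}\label{wick}
  F(z_1,\dots,z_n)=\sum_\pi\pm\prod_{(i<j)\in\pi}
  \frac{\langle a^i,a^j\rangle}{(z_i-z_j)^2}\;
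  \varphi\Bigl(\prod_{k\text{ unpaired}}a^k_+(z_k)\,\one\Bigr).
\end{equation}
Here $\pi$ runs over all sets of disjoint pairs in $\{1,\dots,n\}$, the
unpaired indices are taken in increasing order, and the sign is that of the
permutation which moves the pairs to the front. The term with $\pi=\emptyset$
is $G$. Both $F$ and $G$ change sign when $(a^i,z_i)$ and $(a^j,z_j)$ are
interchanged.

\begin{lem}\label{key}
  Let $z\in\C^n$ have distinct coordinates.
  \begin{enumerate}
  \item $F(z+w(1,\dots,1))=F(z)$ for all $w\in\C$.
  \item For $i\neq j$, the function $F(z+w(\epsilon_i+\epsilon_j))$ is bounded
    as $w\to\infty$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We have $[L(-1),a(x)]=\partial a(x)$ and $L(-1)\one=0$, and $\varphi$
  vanishes on $L(-1)V$ by \eqref{c2}. Hence
  $\sum_i\partial F/\partial z_i=0$, which proves part 1.

  In part 2 we may take $i=1$, $j=2$ by skew-symmetry. The terms of
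  \eqref{wick} in which $1$ is paired with $2$ do not depend on $w$. Let
  $F^\circ$ be the sum of the other terms, and put
  $$u=a^1_+(z_1)a^2_+(z_2)\one,\qquad v=a^3(z_3)\cdots a^n(z_n)\one.$$
  Normal ordering removes exactly the contraction of $a^1$ with $a^2$, so the
  expansion of $F^\circ$ is $\varphi(\no{a^1(z_1)a^2(z_2)}\,v)$. By \eqref{Y}
  and Taylor's formula,
  $$\no{a^1(w+z_1)a^2(w+z_2)}=Y(u,w).$$
  Now expand $F^\circ(z_1+w,z_2+w,z_3,\dots,z_n)$ in a Laurent series at
  $w=\infty$. The coefficient of $w^{-k-1}$ is a polynomial in the $z_p$ and
  in the $(z_p-z_q)^{-1}$ with $3\leq p<q$. By the last formula, its expansion
  in $|z_3|>\dots>|z_n|$ is $\varphi(u_kv)$. Since $n$ is even, all
  coefficients of the series $u$ and $v$ lie in $V$. So $\varphi(u_kv)=0$ for
  $k\leq-2$ by \eqref{c2}, and no positive power of $w$ occurs.
\end{proof}

\subsection{Monomials of length two}

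Let $N\geq2$, so that $\varphi(\one)=0$, and define a bilinear form on $\h$ by
$$\beta(a,b)=\varphi(a_{1-N}b).$$
For $n=2$ we have $F=G$, and this polynomial is translation invariant by
Lemma~\ref{key}. Thus
\begin{equation}\label{two}
  \varphi(a_+(z_1)b_+(z_2)\one)=\beta(a,b)(z_1-z_2)^{N-2},\qquad
  \beta(b,a)=(-1)^{N-1}\beta(a,b),
\end{equation}
where the second identity follows from the first by skew-symmetry. In
particular, $\beta$ determines $\varphi$ on all monomials of length two.

\begin{prop}\label{short}
  If $N=7$ or $N\geq9$, then $\beta=0$. If $N=8$, then $\beta$ is a multiple
  of $\langle\cdot,\cdot\rangle$.
\end{prop}
\begin{proof}
  Let $N\geq7$ and $n=4$. By \eqref{wick} and \eqref{two},
  $$F=G+\sum_{i<j}\pm\langle a^i,a^j\rangle\,\beta(a^k,a^l)\,
    \frac{(z_k-z_l)^{N-2}}{(z_i-z_j)^2},$$
  where $k<l$ are the two remaining indices. The sign is $+$ for $(i,j)=(1,2)$
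  and $(3,4)$. Set $z=(s,-s,t,-t)$. In the other four terms we then have
  $z_k-z_l=\pm(z_i-z_j)$, so these terms become polynomials. Consequently
  \begin{equation}\label{p}
    p(s,t):=2^{4-N}s^2t^2F(s,-s,t,-t)
    =\lambda\,t^N+\mu\,s^N+s^2t^2g(s,t),
  \end{equation}
  where $g$ is a homogeneous polynomial of degree $N-4$ and
  $$\lambda=\langle a^1,a^2\rangle\beta(a^3,a^4),\qquad
    \mu=\langle a^3,a^4\rangle\beta(a^1,a^2).$$

  Fix generic $s,t$. Replacing $(s,t)$ by $(s+w,t+w)$ moves $z$ by
  $2w(\epsilon_1+\epsilon_3)$, up to a common translation of the four points.
  Likewise, replacing $(s,t)$ by $(s+w,t-w)$ moves $z$ by
  $2w(\epsilon_1+\epsilon_4)$. By Lemma \ref{key}, $F$ stays bounded in both
  cases, so $p(s+w,t\pm w)$ has degree at most $4$ in $w$. Write
  $$p=\sum_{m=0}^N c_m(s+t)^m(s-t)^{N-m}.$$
  The two degree bounds say that $c_m=0$ unless $N-4\leq m\leq4$.

  If $N\geq9$, this means $p=0$. If $N=7$, it means
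  $p=(s^2-t^2)^3(\gamma s+\delta t)$ for some scalars $\gamma,\delta$. By
  \eqref{p} the coefficients of $s^6t$ and $st^6$ vanish, so $\gamma=\delta=0$
  and again $p=0$. In both cases $\lambda=0$. If $N=8$, then
  $p=c_4(s^2-t^2)^4$, so $\lambda=\mu$.

  The proposition follows by choosing $a^1,a^2$ with
  $\langle a^1,a^2\rangle=1$ and letting $a^3,a^4$ vary.
\end{proof}

\subsection{Longer monomials}

\begin{prop}\label{long}
  Suppose that $\varphi$ vanishes on all monomials of length two and on all
  vectors $a^1_{-1}\cdots a^n_{-1}\one$ with $n\geq0$ even. Then $\varphi=0$.
\end{prop}
\begin{proof}
  Suppose not, and take a monomial $a^1_{-m_1}\cdots a^n_{-m_n}\one$ of least
  length on which $\varphi$ is nonzero. Then $n\geq4$ and $G\neq0$. By
  minimality, all terms of \eqref{wick} with $\pi\neq\emptyset$ vanish, so
  $F=G$ is a polynomial. A polynomial in $w$ which is bounded at infinity is
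  constant. Hence, by Lemma \ref{key}, the derivative of $G$ along each vector
  $\epsilon_i+\epsilon_j$, $i\neq j$, is zero. These vectors span $\C^n$,
  because
  $$2\epsilon_i=(\epsilon_i+\epsilon_j)+(\epsilon_i+\epsilon_k)
    -(\epsilon_j+\epsilon_k)$$
  for distinct $i,j,k$. Therefore
  $G=G(0)=\varphi(a^1_{-1}\cdots a^n_{-1}\one)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
  The subspace $\sspan B_d+C_2(V)$ is graded. So it is enough to show that a
  functional $\varphi$ as above which vanishes on $B_d$ is zero. Such a
  $\varphi$ vanishes on all $a^1_{-1}\cdots a^n_{-1}\one$ with $n$ even. If
  $N<2$, it vanishes on the monomials of length two by weight. If
  $2\leq N\leq6$, then $\beta=0$ by the symmetry in \eqref{two} and the choice
  of $B_d$. If $N\geq7$, then $\beta=0$ by Proposition \ref{short}, where for
  $N=8$ we use $\beta(e^1,f^1)=\varphi(e^1_{-7}f^1)=0$. In every case
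  $\varphi$ vanishes on all monomials of length two, and Proposition
  \ref{long} gives $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Proposition \ref{epi}, inequality \eqref{leq} and Theorem \ref{span} give
  $n_d\leq\dim A(V)\leq\dim\mathcal P(V)\leq n_d$. The epimorphism
  $A(V)\to\mathcal A_d$ is thus a map between spaces of the same finite
  dimension, hence an isomorphism.
\end{proof}

\section{Consequences}

The following results of \cite{Abe} and \cite{AC} were not used above, so the
argument gives new proofs of them as well.

\begin{cor}
  Let $d\geq1$.
  \begin{enumerate}
  \item $SF(d)^+$ is $C_2$-cofinite, and the classes of the vectors in $B_d$
    form a basis of $\mathcal P(SF(d)^+)$.
  \item For the weight filtration on Zhu's algebra,
    $\gr A(SF(d)^+)\simeq\mathcal P(SF(d)^+)$.
  \item Up to isomorphism, $SF(d)^+$ has exactly four irreducible admissible
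    modules.
  \end{enumerate}
\end{cor}
\begin{proof}
  The set $B_d$ spans $\mathcal P(V)$ and has $\dim\mathcal P(V)$ elements,
  which proves part 1. The natural algebra epimorphism
  $\mathcal P(V)\to\gr A(V)$ \cite[Section 2.2]{Abe} is bijective by equality
  of dimensions, which proves part 2. Finally, irreducible admissible
  $V$-modules correspond bijectively to simple $A(V)$-modules \cite{Zhu}, and
  $\mathcal A_d$ has four of these.
\end{proof}

\begin{thebibliography}{GGo}

\bibitem[Abe]{Abe} T.~Abe, \emph{A $\Z_2$-orbifold model of the symplectic
  fermionic vertex operator superalgebra}, Math. Z. 255 (2007), 755--792;
  arXiv:math/0503472.

\bibitem[A\v C]{AC} D.~Adamovi\'c, A.~\v Ceperi\'c, \emph{On Zhu's algebra and
  $C_2$--algebra for symplectic fermion vertex algebra $SF(d)^+$}, J. Algebra
  563 (2020), 376--403; arXiv:2005.13842.

\bibitem[AM]{AM} D.~Adamovi\'c, A.~Milas, \emph{The structure of Zhu's algebras
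  for certain $\mathcal W$-algebras}, Adv. Math. 227 (2011), 2425--2456.

\bibitem[DLM]{DLM} C.~Dong, H.~Li, G.~Mason, \emph{Twisted representations of
  vertex operator algebras}, Math. Ann. 310 (1998), 571--600.

\bibitem[FS]{FS} B.~Feigin, A.~Stoyanovsky, \emph{Functional models for
  representations of current algebras and semi-infinite Schubert cells},
  Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem[GG]{GG} M.~R.~Gaberdiel, T.~Gannon, \emph{Zhu's algebra, the $C_2$
  algebra, and twisted modules}, arXiv:0811.3892.

\bibitem[GGo]{GGo} M.~R.~Gaberdiel, P.~Goddard, \emph{Axiomatic conformal field
  theory}, Comm. Math. Phys. 209 (2000), 549--594.

\bibitem[GK]{GK} M.~R.~Gaberdiel, H.~G.~Kausch, \emph{A rational logarithmic
  conformal field theory}, Phys. Lett. B 386 (1996), 131--137.

\bibitem[GN]{GN} M.~R.~Gaberdiel, A.~Neitzke, \emph{Rationality,
  quasirationality and finite W-algebras}, Comm. Math. Phys. 238 (2003),
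  305--331; arXiv:hep-th/0009235.

\bibitem[Kac]{Kac} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed.,
  University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[Ka]{Ka} H.~G.~Kausch, \emph{Symplectic fermions}, Nuclear Phys. B 583
  (2000), 513--541.

\bibitem[N]{N} A.~Neitzke, \emph{Zhu's theorem and an algebraic
  characterization of conformal blocks}, arXiv:hep-th/0005144.

\bibitem[SZ]{SZ} B.~Song, X.~Zeng, \emph{Zhu's algebra and the $C_2$-algebra of
  a classically free vertex operator algebra}, arXiv:2606.14407.

\bibitem[Zhu]{Zhu} Y.~Zhu, \emph{Modular invariance of characters of vertex
  operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}
\end{document}
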